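\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On formal subschemes without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}

\begin{document}

\maketitle

\begin{abstract}
Yasuda wrote down a subscheme of $\Spf \CC[x,y][[t]]$ which lies in no proper
closed subscheme. We give a short, self-contained proof of his theorem, under a
weaker hypothesis. The same substitution gives a direct proof of his result on
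singular foliations.
\end{abstract}

\section*{Introduction}

A subscheme of a Noetherian formal scheme need not be open in any closed
subscheme. The first example is due to Heinzer \cite[page 1]{AJL}. Yasuda
\cite[Th.\ 2.7]{Y1} gave an explicit one with fewer variables: If the $a_i$ are
nonzero complex numbers with $|a_i|$ strictly increasing and
$|a_{i+1}|/|a_i| \to \infty$, then no nonzero multiple of
\[
 f = y + \sum_{i \ge 1} a_i x^{-i}t^i \in \CC[x^\pm,y][[t]]
\]
belongs to $\CC[x,y][[t]]$. His argument follows the lowest monomials of a
hypothetical multiple by means of four auxiliary sequences of exponents.

The main purpose of this paper is to prove this theorem more simply
(Theorem \ref{thm-main}). Put $t=xs$. Then a nonzero multiple of $f$ in
$\CC[x,y][[t]]$ becomes a list of polynomial equations for $\sum a_is^i$, one for
each power of $x$. Any nontrivial one bounds the $a_i$ exponentially, by Taylor's
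formula and a one-line induction (Lemma \ref{lem-growth}). This is the whole
proof. It has no case distinction and quotes no theorem, and it needs only that
$|a_i|^{1/i}$ be unbounded. It also avoids a step of the argument in \cite{Y1}
which fails as written (Remark \ref{rem-gap}).

The closest other work that we know is due to Dumitrescu \cite{D}. Answering a
question of Heinzer, Rotthaus and Wiegand \cite{HRW}, he obtained the same
conclusion for $y-x\sigma(t/x)$ with $\sigma$ transcendental, from a theorem of
Abhyankar and Moh on analytic independence. Thus the use of a transcendental
series in $t/x$ for this problem is already in \cite{D}. However the series of
Yasuda is analytically dependent, and the criterion of \cite{D} does not apply to
it (Remark \ref{rem-Dumitrescu}). Our tools themselves are classical. Sorting by
powers of $x$ after the substitution $t=xs$ is the device of Osgood's example
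\cite{O}. Lemma \ref{lem-growth} is well known, and our proof of it combines
Heine's passage to a tail of the series (see the introduction of \cite{BB}) with
an estimate in the manner of Cauchy's majorants.

Yasuda also constructed non-adic formal schemes from Jouanolou's foliations
\cite[Cor.\ 3.6]{Y1}; see also \cite{Y2}. The proof in \cite{Y1} uses Zariski's
theorem on symbolic powers and takes a limit of formal separatrices. In \S 3 we
observe that the family of separatrices has the equation $y=x\varphi(z/x)$ with
$\varphi$ transcendental, and read the result off from this equation
(Theorem \ref{thm-foliation}). That section is not needed for
Theorem \ref{thm-main}.

\subsection*{Conventions}

We abbreviate $x,x^{-1}$ to $x^\pm$, and write $P_y$ for $\partial P/\partial y$.
A series $\varphi \in \CC[[s]]$ is {\em algebraic} if $P(s,\varphi)=0$ for some
nonzero $P \in \CC[s,y]$, and {\em transcendental} otherwise.

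\section{Preliminaries}

We need a single fact about power series, which we prove in full.

\begin{lem}\label{lem-growth}
If $\varphi=\sum c_is^i \in \CC[[s]]$ is algebraic, then $|c_i|^{1/i}$ is bounded.
\end{lem}

\begin{proof}
Choose $P \ne 0$ of least degree in $y$ with $P(s,\varphi)=0$. Then
$P_y(s,\varphi) \neq 0$; let $cs^k$ be its lowest term. Write
$\varphi = p + s^{k+1}\psi$ with $p \in \CC[s]$ and $\psi \in s\CC[[s]]$. Since
$P_y(s,p) \equiv cs^k \pmod{s^{k+1}}$, Taylor's formula gives
\[
 P(s,p+s^{k+1}y) \equiv P(s,p) + cs^{2k+1}y \pmod{s^{2k+2}}
\]
in $\CC[s,y]$. Putting $y=\psi$, we see that $s^{2k+2}$ divides $P(s,p)$. So the
left side equals $cs^{2k+1}(y-sQ(s,y))$ for a polynomial $Q$, and
\[
 \psi = s\,Q(s,\psi).
\]

Let $M$ be the sum of the absolute values of the coefficients of $Q$, and let
$r:=1/(M+1)$. The seminorms $\|\sum b_is^i\|_n := \sum_{i \le n}|b_i|r^i$ are
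submultiplicative, with $\|s\|_n \le \|1\|_n=1$. We have $\|\psi\|_0=0$, and if
$\|\psi\|_n \le 1$, then
\[
 \|\psi\|_{n+1} = r\,\|Q(s,\psi)\|_n \le rM \le 1 .
\]
Hence $\|\psi\|_n \le 1$ for all $n$, and $|c_{k+1+i}| \le (M+1)^i$ for all
$i \ge 1$.
\end{proof}

\section{Subschemes without closure}

In this section, we prove the main theorem and then compare the proof with the
earlier ones.

\subsection{Yasuda's theorem}

\begin{thm}\label{thm-main}
Let $a_1,a_2,\dots$ be complex numbers such that $|a_i|^{1/i}$ is unbounded, as
is the case when $|a_{i+1}|/|a_i| \to \infty$. Then the ideal of
$\CC[x^\pm,y][[t]]$ generated by $f := y + \sum_{i \ge 1} a_ix^{-i}t^i$ satisfies
\[
 (f) \cap \CC[x,y][[t]] = (0).
\]
\end{thm}

\begin{proof}
From Lemma \ref{lem-growth}, $\varphi := -\sum a_is^i$ is transcendental. The
ring homomorphism
\[
 \CC[x^\pm,y][[t]] \to \CC[x^\pm][[s]], \quad
 \sum_i g_i(x,y)\,t^i \mapsto \sum_i g_i(x,\varphi)\,x^is^i
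\]
kills $f$. So it kills every element $h=\sum_{i,j \ge 0}h_{ij}(y)\,t^ix^j$ of
$(f) \cap \CC[x,y][[t]]$, where $h_{ij} \in \CC[y]$. Taking the coefficient of
$x^d$ in the image of $h$, we obtain
\[
 \sum_{i=0}^{d} h_{i,d-i}(\varphi)\,s^i = 0 \quad (d \ge 0).
\]
This is a polynomial relation between $s$ and $\varphi$. Hence all the $h_{ij}$
are zero.
\end{proof}

Consequently no proper closed subscheme of $\Spf \CC[x,y][[t]]$ contains the
subscheme $\Spf \CC[x^\pm,y][[t]]/(f)$.

\subsection{Comparison with earlier arguments}

\begin{rem}\label{rem-converse}
For arbitrary $a_i$, the intersection in Theorem \ref{thm-main} is zero if and
only if $\varphi$ is transcendental. We have just shown the ``if'' part.
Conversely, if $P \neq 0$ and $P(s,\varphi)=0$, then $y-\varphi$ divides $P$ in
$\CC[[s]][y]$. Putting $s=t/x$, we see that $x^NP(t/x,y)$ is a nonzero polynomial
in $(f)$ for $N \gg 0$. Both directions are valid over any field.
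\end{rem}

\begin{expl}\label{expl-Catalan}
Let $a_1,a_2,\dots$ be the Catalan numbers $1,2,5,14,\dots$. Then
$\varphi+s(1-\varphi)^2=0$, and so $xy+t(1-y)^2 \in (f)$. Thus it would not be
enough to assume that $|a_i|$ is strictly increasing.
\end{expl}

\begin{rem}\label{rem-gap}
The proof in \cite{Y1} starts from a nonzero multiple $f\sum g_jt^j$ in
$\CC[x,y][[t]]$ and derives a linear recurrence with constant coefficients for
the $a_i$, $i \gg 0$. The growth hypotheses are used only afterwards, to exclude
this recurrence. But in Example \ref{expl-Catalan} the multiple exists and the
recurrence does not, because $\varphi$ is not rational. In the notation of
\cite{Y1}, the sum over $\Lambda$ omits the contributions of the $g_j$ with
$j \ge i_1$. By Remark \ref{rem-converse}, any proof has to exclude algebraic
$\varphi$, and not merely rational $\varphi$.
\end{rem}

\begin{rem}\label{rem-Dumitrescu}
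The argument of \cite[Prop.\ 3 and Cor.\ 4]{D} treats $y-\lambda$ for a series
$\lambda \in t\,\CC[x^\pm][[t]]$ which is analytically independent: No nonzero
element of $\CC[[x,y,t]]$, or at least of $\CC[x][[y,t]]$, vanishes at
$y=\lambda$. Under Yasuda's hypotheses, this never holds for
$\lambda=\varphi(t/x)$. Indeed $a_1 \ne 0$, so $\varphi$ has a compositional
inverse $\chi$, and $t-x\chi(y)$ vanishes at $y=\lambda$. It is therefore
essential in our proof that the $h_{ij}$ are polynomials.
\end{rem}

\section{Application to singular foliations}

In this section, we treat Yasuda's second example by the same substitution.

\subsection{The family of separatrices along a line}

Let $\omega=\omega_1dx+\omega_2dy+\omega_3dz$, where the $\omega_i$ are
homogeneous polynomials of degree $m$ with $x\omega_1+y\omega_2+z\omega_3=0$.
Such a form defines a foliation on $\CC^3$. We suppose that it has no
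{\em algebraic solution}, that is, no nonconstant homogeneous polynomial $F$
divides $\omega \wedge dF$. Jouanolou \cite{J} showed that such forms exist for
each $m \ge 3$.

Let $C$ be a line through the origin $o$. As in \cite[\S 3.1]{Y1}, the
construction requires that $\omega$ have no zero on $C \setminus \{o\}$. Then
through each closed point of $C \setminus \{o\}$ there passes a unique smooth
formal hypersurface on which $\omega$ pulls back to zero, the
{\em smooth formal separatrix}. Let $\cX$ be the completion of $C \times \CC^3$
along the diagonal copy of $C$. The separatrices are the fibers of a closed
subscheme $\cL^\circ$ of $\cX|_{C \setminus \{o\}}$ (see \cite[Cor.\ 6.4]{M} and
\cite[\S 3.1]{Y1}).

Choose linear coordinates in which $C$ is the $x$-axis. Since
$\omega_1(1,0,0)=0$, we may suppose that $\omega_2(1,0,0) \ne 0$. If $w$ is the
coordinate of the factor $C$ and $u:=x-w$, then
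\[
 \cX = \Spf \CC[w][[u,y,z]] = \Spf \CC[x][[u,y,z]].
\]
Put $s:=z/x$, $v:=y/x$, $\alpha(s,v):=\omega_2(1,v,s)$ and
$\beta(s,v):=\omega_3(1,v,s)$. The relation among the $\omega_i$ gives
\begin{equation}\label{eq-cone}
 \omega = x^{m+1}(\alpha\,dv+\beta\,ds).
\end{equation}
Since $\alpha(0,0) \ne 0$, the equation
\begin{equation}\label{eq-ode}
 \alpha(s,\varphi)\,\varphi' + \beta(s,\varphi)=0
\end{equation}
recursively determines a series $\varphi=\sum_{i \ge 1}c_is^i$.

\begin{lem}\label{lem-leaf}
The series $\varphi$ is transcendental, and $\cL^\circ$ is defined by
\[
 g := y-x\varphi(z/x) \in \CC[x^\pm][[u,y,z]].
\]
\end{lem}

\begin{proof}
Suppose that $\varphi$ is algebraic. Then the polynomials in $\CC[s,v]$ vanishing
at $v=\varphi$ form a prime ideal of height one, say $(P)$. Differentiating
$P(s,\varphi)=0$ and using \eqref{eq-ode}, we find that $P$ divides
$\alpha P_s-\beta P_v$, and hence $(\alpha\,dv+\beta\,ds)\wedge dP$. From
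\eqref{eq-cone}, the homogenization $F:=x^{\deg P}P(z/x,y/x)$ divides
$\omega \wedge dF$ over $\CC[x^\pm,y,z]$. Being prime to $x$, it does so over
$\CC[x,y,z]$, contrary to our assumption.

From \eqref{eq-cone} and \eqref{eq-ode}, the fibers of $\{g=0\}$ are the smooth
formal separatrices. So $(g)$ and the ideal $J$ of $\cL^\circ$ agree modulo $w-c$
for each $c \in \CC \setminus\{0\}$. The quotient ring by $(g)$ is
$\CC[w^\pm][[u,z]]$, where only $0$ is divisible by all these $w-c$. Hence
$J=gJ'$ for an ideal $J'$. Since $g$ is nonzero in each fiber ring
$\CC[[u,y,z]]$, the image of $J'$ there is the unit ideal. Thus no maximal ideal
$(w-c,u,y,z)$ contains $J'$, and $J=(g)$.
\end{proof}

\subsection{Its pseudo-closure}

By the lemma, $\cL^\circ$ is the inductive limit of the schemes
$Y_n:=\Spec \CC[x^\pm][u,z]/(u,z)^n$. Let $\bar Y_n \subseteq \cX$ be defined by
the kernel of the map from $\cO_\cX$ to the direct image of $\cO_{Y_n}$. The
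{\em pseudo-closure} of $\cL^\circ$, as constructed in \cite{Y1}, is
$\cL:=\varinjlim \bar Y_n$. Its underlying space is that of $C$.

We recall three terms from \cite{Y1}. A formal scheme is {\em adic} if it is
locally $\Spf R$ with the topology of $R$ given by the powers of an ideal. It is
{\em pre-Noetherian} if it is quasi-compact and locally $\Spf R$ with $R$ a
Noetherian ring. A {\em closed pre-subscheme} of $\cX$ is given by a morphism
$\iota:\cY \to \cX$ which is topologically a closed embedding and for which
$\cO_\cX \to \iota_*\cO_\cY$ is surjective.

\begin{thm}\label{thm-foliation}
The formal scheme $\cL$ is not adic, is not pre-Noetherian, and is not a closed
pre-subscheme of $\cX$.
\end{thm}

\begin{proof}
Consider the homomorphism
\[
 \theta : S:=\CC[[x,u,y,z]] \to T:=\CC((x))[[u,z]], \quad
 y \mapsto x\varphi(z/x),
\]
which fixes $x,u,z$. We give $T$ the $(u,z)$-adic topology, and give every
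variable degree one. Taking the homogeneous component of degree $d \in \ZZ$ is
continuous on $T$ and commutes with $\theta$. Let $S_d$ be the space of
homogeneous polynomials of degree $d$, which is zero for $d<0$. An element
$\sum_j u^jF_j(x,y,z)$ of $S_d$ is mapped to
$\sum_j u^jx^{d-j}F_j(1,\varphi(s),s)$. Since $\varphi$ is transcendental,
$\theta$ is injective.

The image $\theta(S)$ consists of the series whose component of degree $d$ lies
in $\theta(S_d)$ for every $d$. Each $\theta(S_d)$ is finite-dimensional, so it
meets $(u,z)^n$ trivially for $n \gg 0$ and is closed. Hence $\theta(S)$ is
closed in $T$.

Let $U$ be any open neighborhood of $o$ in $C$. It is given by $e \ne 0$ for some
$e \in \CC[x]$ with $e(0) \neq 0$, and
\[
 A:=\cO_\cX(U)=\CC[x,e^{-1}][[u,y,z]] \subseteq S.
\]
The ring $\cO_{\bar Y_n}(U)$ is the image of $A$ in $T/(u,z)^n$. So
$R:=\cO_\cL(U)$ is the closure of $\theta(A)$ in $T$, with the induced topology.
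By means of $\theta$ we may therefore write $A \subseteq R \subseteq S$,
compatibly with shrinking $U$. Put $\fn:=(u,y,z)S$ and $I:=R \cap \fn$. Since
$\fn=\theta^{-1}((u,z)T)$, the ideal $I$ consists of all topologically nilpotent
elements of $R$, and $R/I=\CC[x,e^{-1}]$.

Let $\ell:\fn \to S/\fn=\CC[[x]]$ take the coefficient of $u^0y^1z^0$. This map
is $S$-linear and kills $\fn^2$. As in Gabrielov's example \cite{G}, we truncate
$g$ and clear denominators:
\[
 q_n := x^ny-\sum_{i=1}^{n+1}c_ix^{n+1-i}z^i \in S_{n+1} \quad (n \ge 0).
\]
Then $\ell(q_n)=x^n$ and $\theta(q_n) \in z^{n+2}T$. So $q_n \to 0$ in $R$, and
for any $\gamma_n \in \CC$ the series $\sum\gamma_nq_n$ converges in $R$.
Comparing homogeneous components, we see that its sum is the element
$\sum \gamma_nq_n$ of $S$. It follows that
\[
 \ell(I)=\CC[[x]].
\]

Now $q_n \to 0$ while $q_n \notin I^2$, so $I^2$ is not open. An ideal whose
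powers define the topology would lie in $I$ and have an open square. Hence $R$ is
not adic. If $I$ were finitely generated, then $\CC[[x]]$ would be a finite
$\CC[x,e^{-1}]$-module, although its dimension over $\CC$ is uncountable. Hence
$R$ is not Noetherian. Since $U$ is arbitrary, the first two assertions follow.
Finally, $\ell(A \cap \fn)$ consists of rational functions, whatever $U$ is. So a
section $q \in I$ with $\ell(q)=\exp(x)$ does not come from $\cO_\cX$ on any
neighborhood of $o$. This proves the third assertion.
\end{proof}

\end{document}
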